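\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fI}{\mathfrak I}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\ii}{\mathrm i}
\newcommand{\ta}{\mathtt a}
\newcommand{\tb}{\mathtt b}
\newcommand{\Dw}{\omega\cdot\partial_\varphi}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf A short proof of reducibility for weakly dispersive\\ linear operators of Degasperis--Procesi type}
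\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feola, Giuliani and Procesi on the reducibility of
\[
\partial_tu-J\circ(1+a(\omega t,x))u+\cQ(\omega t)u=0,\qquad x\in\T:=\R/2\pi\Z,
\]
where $J$ is the Degasperis--Procesi Poisson operator, $a$ is a small function and $\cQ$ is a small Hamiltonian operator of order $-1$. We obtain a symplectic change of variables with tame estimates, under the same smallness and Melnikov conditions. A fixed Fourier multiplier makes the diffeomorphisms of the circle symplectic, a substitution in an integral replaces the Egorov theorem, and one numerical lemma controls both the straightening of the transport term and the diagonalization. Only classical calculus inequalities are quoted.
\end{abstract}

\tableofcontents

\section{Introduction}

A linear equation with quasi-periodic coefficients is called \emph{reducible} when a bounded, quasi-periodic change of the unknown makes it diagonal and autonomous. If the resulting spectrum is purely imaginary, the Sobolev norms of all solutions stay bounded. Reducibility is also the usual way to invert the linearized operators met in KAM theory for PDEs, and there one needs \emph{tame} bounds on the change of variables. Among the many results for PDEs we mention \cite{Com,BG,EK}. For quasi-linear equations on the circle the standard method is that of Baldi, Berti and Montalto \cite{BBM}: first make the unbounded part constant, then remove the rest by a KAM iteration.

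The \textbf{Degasperis--Procesi (DP) equation}
\[
u_t-u_{xxt}+u_{xxx}-4u_x-uu_{xxx}-3u_xu_{xx}+4uu_x=0
\]
can be written $u_t=J(u-u^2/2)$. It is Hamiltonian, on real functions of zero average, for the form
\[
\Omega(u,v):=\int_\T(J^{-1}u)\,v\,dx,\qquad J:=(1-\partial_{xx})^{-1}(4-\partial_{xx})\partial_x .
\]
The eigenvalues of $J$ are $\ii\lambda_j$, where $\lambda_j:=j+3j/(1+j^2)$, so the dispersion is asymptotically linear. Fix $\nu\ge1$, $L>0$, $\g\in(0,1)$ and set
\[
\cO_0:=\{\omega\in[L,2L]^\nu:\ |\omega\cdot\ell|\ge2\g\lr\ell^{-\nu}\ \ \forall\ell\in\Z^\nu\setminus\{0\}\},\qquad \lr\ell:=\max\{1,|\ell|\}.
\]
For $\omega\in\cO_0$ and $\fI\in C^\infty(\T^{\nu+1},\R)$, the linearized equation at $\e\fI(\omega t,x)$ is
\begin{equation}\label{lin}
\partial_tv=J\circ(1+a(\omega t,x))\,v,\qquad a=-\e\fI .
\end{equation}
The following result is due to Feola, Giuliani and Procesi \cite[Theorem 1]{FGP}.

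\begin{main}\label{main}
Let $\|\fI\|_{H^{\bar s}(\T^{\nu+1})}\le1$ with $\bar s$ large enough, and let $|\e|\le\e_0(\g)$. For every $\omega$ in a Cantor set $\cO_\infty\subseteq\cO_0$, equation \eqref{lin} is conjugated to a diagonal autonomous equation with purely imaginary spectrum by a family of symplectic maps $\Phi(\omega t)$. These maps and their inverses are bounded in every $H^s(\T)$ norm. The measure of $\cO_0\setminus\cO_\infty$ tends to zero with $\g$.
\end{main}

The proof in \cite{FGP} constructs a symplectic analogue of a circle diffeomorphism as the flow of a hyperbolic pseudo differential equation. It then uses a quantitative Egorov theorem, a class of smoothing remainders and the calculus of modulo-tame operators. The straightening of the transport term is taken from \cite{FGMP}. Tools of this kind were later used for the nonlinear DP equation \cite{FGP2}, the Camassa--Holm equation \cite{WFQ} and the Klein--Gordon equation \cite{BFPT}. Alazard and Shao \cite{AS} straighten vector fields by a fixed point argument based on paracomposition.

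Our purpose is to prove Theorem \ref{main}, and its quantitative form \cite[Theorem 1.4]{FGP}, without any of these tools. To state the latter we recall the setting of \cite{FGP}.

\paragraph{Functional space.}
We write $\theta=(\f,x)\in\T^{\nu+1}$ and $p=(\ell,h)\in\Z^{\nu+1}$, with $\lr p:=\max\{1,|\ell|,|h|\}$. We set $\|u\|_s^2:=\sum_p\lr p^{2s}|\hat u(p)|^2$ and $s_0:=[\nu/2]+3$. The space $H^s$ consists of the functions with $\|u\|_s<\infty$ and zero average in $x$. A family $A(\f)$ of operators in $x$ acts on functions of $\theta$ for each $\f$ separately. Operators of this form are called T\"oplitz in time.

\paragraph{Lipschitz norm.}
For numbers $f$ and functions $u$ depending on $\omega\in\cO\subseteq\cO_0$, and for $\eta>0$, let
\[
|f|^{\eta,\cO}:=\sup_\cO|f|+\eta\Lip f,\qquad
\|u\|_s^{\eta,\cO}:=\sup_\cO\|u\|_s+\eta\sup_{\omega\ne\omega'}\frac{\|u(\omega)-u(\omega')\|_{s-1}}{|\omega-\omega'|}.
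\]
We omit $\cO$ when $\cO=\cO_0$.

\paragraph{Pseudo differential operators.}
A smooth symbol $q(\theta,\xi)$, $\xi\in\R$, defines $\Op(q)e^{\ii kx}:=q(\theta,k)e^{\ii kx}$. Symbols of order $-1$ are measured by
$|q|^\g_{-1,s,\alpha}:=\max_{i\le\alpha}\sup_\xi\lr\xi^{1+i}\|\partial_\xi^iq(\cdot,\xi)\|^\g_s$.

\paragraph{Hamiltonian linear operators.}
Let $X(\f)$ be real operators that preserve zero average. They are \emph{symplectic} if $\Omega(Xu,Xv)=\Omega(u,v)$, and \emph{Hamiltonian} if $\Omega(Xu,v)+\Omega(u,Xv)=0$. We also use these notions for the Gardner form $\Omega_G(u,v):=\int_\T(\partial_x^{-1}u)\,v\,dx$.

\medskip
We study the operators
\[
\cL_\omega:=\Dw-J\circ(1+a(\f,x))+\cQ(\f),\qquad \cQ=\Op(q),
\]
where $a$ is real and $\cQ$ is Hamiltonian. We assume that, for some $\e>0$, $\sigma_0\ge0$ and some $\fI$ that is Lipschitz in $\omega$ in every Sobolev norm,
\begin{equation}\label{hyp}
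\|\fI\|^\g_{s_0+\mu}\le1,\qquad
\|a\|_s^\g+|q|^\g_{-1,s,\alpha}\le C(s,\alpha)\,\e\|\fI\|^\g_{s+\sigma_0}\quad\forall s\ge s_0,\ \alpha\in\mathbb N .
\end{equation}

\paragraph{Notation.}
Fix $\tau\ge2\nu+2$; this includes the range $\tau\ge2\nu+6$ of \cite{FGP}. Constants, including those implicit in $\lesssim$ and in smallness conditions, may depend on $\nu,\tau,\sigma_0$, the $C(s,\alpha)$ and an upper bound for $L$. They never depend on $\e$ or $\g$. Further dependences appear as subscripts. We put $\e_s:=\e\|\fI\|_s^\g$. The integer $\sigma=\sigma(\nu,\tau,\sigma_0)$ is a loss of derivatives, which is increased finitely many times. We take $\mu$ larger than its final value, so that $\e_{s_0+\sigma}\le\e$.

\begin{theorem}[\bf Reducibility]\label{red}
Assume \eqref{hyp} with $\mu$ large enough, and let $\e\g^{-5/2}$ be small enough. There are real functions on $\cO_0$,
\[
d_j=m\lambda_j+r_j,\qquad r_{-j}=-r_j,\qquad j\in\Z\setminus\{0\},
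\]
which satisfy
\begin{equation}\label{eig}
|m-1|^\g\lesssim\e,\qquad \sup_j\lr j|r_j|^{\g^{3/2}}\lesssim\e\,(1+\e\g^{-7/2}),
\end{equation}
and have the following properties. Let $\cO_\infty:=\Omega_1\cap\Omega_2$, where
\begin{align*}
\Omega_1&:=\{\omega\in\cO_0:\ |\omega\cdot\ell-mj|\ge2\g\lr\ell^{-\tau}\ \ \forall\ell\in\Z^\nu,\ j\ne0\},\\
\Omega_2&:=\{\omega\in\cO_0:\ |\omega\cdot\ell+d_j-d_k|\ge2\g^{3/2}\lr\ell^{-\tau}\ \ \forall\ell\in\Z^\nu,\ j,k\ne0,\ (\ell,j-k)\ne0\}.
\end{align*}
$(i)$ For $\omega\in\cO_\infty$ there is a symplectic isomorphism $\Phi$ of $H^s$, $s\ge s_0$, such that
\begin{equation}\label{conj}
\Phi\cL_\omega\Phi^{-1}=\Dw-\mathcal D,\qquad\mathcal D:=\operatorname{diag}_{j\ne0}(\ii d_j).
\end{equation}
$(ii)$ One has $|\cO_0\setminus\cO_\infty|\lesssim\g L^{\nu-1}$ and, for all $s\ge s_0$,
\begin{equation}\label{tame}
\|\Phi^{\pm1}u\|_s^{\g^{3/2},\cO_\infty}\lesssim_s\|u\|_s^{\g^{3/2},\cO_\infty}+\e\g^{-5/2}\|\fI\|^\g_{s+\sigma}\|u\|_{s_0}^{\g^{3/2},\cO_\infty}.
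\end{equation}
$(iii)$ $\Phi$ is T\"oplitz in time, and $\Phi(\f)^{\pm1}$ are bounded in every $H^s(\T)$ norm, uniformly in $\f$.
\end{theorem}

Theorem \ref{main} is the case $\cQ=0$. Indeed, by \eqref{conj}, $v$ solves \eqref{lin} if and only if $w=\Phi(\omega t)v$ solves $\partial_tw=\mathcal Dw$. We add two comments.
\begin{itemize}
\item In \cite[Theorem 1.4]{FGP} the bound on $r_j$ is written $C\e$. Estimate \eqref{eig} gives this with $C=O(\g^{-1})$, which is what the proof in \cite{FGP} yields (see Lemma 4.3 there) and is the form stated in \cite{WFQ}. It also gives a constant independent of $\g$ when $\e\le\g^{7/2}$. Appendix \ref{appB} shows that the constant cannot be independent of $\g$ in the whole range $\e\ll\g^{5/2}$.
\item We do not discuss the complementary results of \cite{FGP} on the variation with respect to $\fI$.
\end{itemize}

\subsection{Strategy of the proof}

We keep the two steps of \cite{BBM,FGP}.

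\paragraph{Step one.}
The operators $\cA_\beta u:=(1+\beta_x)\,u(\f,x+\beta)$ preserve $\Omega_G$ \cite[Remark 3.3]{BBM}, but not $\Omega$. However $J=M\partial_xM$, where
\[
M:=(4-\partial_{xx})^{1/2}(1-\partial_{xx})^{-1/2}.
\]
So $M$ turns $\Omega$ into $\Omega_G$. Since $M-I$ has order $-2$, conjugation by $M$ changes $\cL_\omega$ only by terms of order $-1$. Normalizing a symplectic form by a multiplier is a familiar device, and here it replaces the flow of \cite[Section 3.1]{FGP}.

We must then conjugate operators of order $-1$ by $\cA_\beta$. Step two does not need the symbol of the result. It needs only the off-diagonal decay of its matrix, measured by the norm $\nn\cdot_s$ in \eqref{decay}, a variant of the decay norm of \cite{BBM}. An operator of order $-1$ is a sum of integral operators with kernels $K_n(\theta,2^nz)$; this is the classical dyadic decomposition \cite[Chapter VI]{Stein}. A change of variables preserves this form, and two integrations by parts give the decay. Kernels were used before in an Egorov argument for KAM theory by Hassainia, Hmidi and Masmoudi \cite{HHM}.

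Below, $[P]$ denotes the diagonal part of the $\f$-average of $P$.

\begin{theorem}[\bf Regularization]\label{reg}
Under the hypotheses of Theorem \ref{red} there are a real number $m$, a diffeomorphism $x\mapsto x+\beta(\f,x)$ with inverse $x\mapsto x+\tilde\beta(\f,x)$, and an $\Omega_G$-Hamiltonian operator $P$, all defined for $\omega\in\cO_0$, such that
\begin{equation}\label{regest}
|m-1|^\g+\nn{[P]}_0\lesssim\e,\qquad|\beta|_s+|\tilde\beta|_s+\nn P_s\lesssim_s\g^{-1}\e_{s+\sigma}.
\end{equation}
Here $|\cdot|_s$ is the norm \eqref{Cs}. For $\omega\in\Omega_1$, on functions of zero average,
\begin{equation}\label{Lplus}
\cA_\beta M^{-1}\cL_\omega M\cA_\beta^{-1}=\Dw-mJ-P .
\end{equation}
\end{theorem}

\paragraph{Step two.}
We remove $P$ by a KAM iteration. The iteration that produces $\beta$ obeys the same recursive inequality, so convergence is proved once, in Lemma \ref{iter}. As in \cite{BBHM}, we cut off the small divisors, so that both iterations run on all of $\cO_0$. Afterwards we check that the cut-off has no effect on $\cO_\infty$.

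\begin{theorem}[\bf Diagonalization]\label{diag}
Let $m,P$ be as in Theorem \ref{reg}. There are real $r_j=-r_{-j}$ satisfying \eqref{eig} and an invertible $\Omega_G$-symplectic operator $V$, all defined for $\omega\in\cO_0$, such that $\nn{V^{\pm1}-I}_s\lesssim_s\g^{-5/2}\e_{s+\sigma}$ and
\[
V^{-1}(\Dw-mJ-P)V=\Dw-\mathcal D\qquad\text{for }\omega\in\Omega_2 .
\]
\end{theorem}

The last ingredient is proved by the counting argument of \cite[Section 5]{FGP}.

\begin{theorem}[\bf Measure estimates]\label{meas}
If \eqref{eig} holds and $\e\g^{-5/2}$ is small, then $|\cO_0\setminus\cO_\infty|\lesssim\g L^{\nu-1}$.
\end{theorem}

\section{Functional setting}

\paragraph{Products and compositions.}
For an integer $s\ge2$ and a function $f$ depending on $\omega\in\cO_0$, let
\begin{equation}\label{Cs}
|f|_s:=\sup_\omega\|f\|_{C^s}+\g\sup_{\omega\ne\omega'}\frac{\|f(\omega)-f(\omega')\|_{C^{s-1}}}{|\omega-\omega'|},
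\qquad\text{so that}\quad|\hat f(p)|^\g\lesssim_s\lr p^{1-s}|f|_s .
\end{equation}
For symbols let $\{q\}_s:=\max_{i\le s+4}\sup_\xi\lr\xi^{1+i}|\partial_\xi^iq(\cdot,\xi)|_s$. By \eqref{hyp} and the Sobolev embedding,
\begin{equation}\label{data}
|a|_s+\{q\}_s\lesssim_s\e_{s+\sigma}.
\end{equation}
Set $T_\beta u:=u(\f,x+\beta(\f,x))$, so that $\cA_\beta=(1+\beta_x)T_\beta$. Fix a smooth even function $\chi:\R^{\nu+1}\to[0,1]$ which equals $1$ near the origin and vanishes for $\max\{|\ell|,|h|\}\ge1$. Let $\Pi_N$ multiply $\hat f(p)$ by $\chi(p/N)$. The next lemma collects the classical inequalities that we use; see Appendix \ref{appA}.

\begin{lemma}\label{calc}
Let $\beta,v$ be real functions on $\T^{\nu+1}$ with $|\beta|_2,|v|_2\le\frac12$.
\begin{itemize}
\item[(a)] $|fg|_s\lesssim_s|f|_s|g|_2+|f|_2|g|_s$, and $|(I-\Pi_N)f|_s\lesssim_{s,c}N^{-c}|f|_{s+c}$ for integers $c\ge0$.
\item[(b)] If $F$ is defined on $\T^{\nu+1}\times[-\frac12,\frac12]$, then $|F(\f,x+\beta,v)|_s\lesssim_s|F|_s+|F|_2(|\beta|_s+|v|_s)$. In particular $|T_\beta f|_s\lesssim_s|f|_s+|f|_2|\beta|_s$.
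\item[(c)] The map $x\mapsto x+\beta$ has an inverse $x\mapsto x+\tilde\beta$, and $|\tilde\beta|_s\lesssim_s|\beta|_s$.
\item[(d)] $\|\cA_\beta u\|_s^{\eta,\cO}\lesssim_s\|u\|_s^{\eta,\cO}+|\beta|_{[s]+2}\|u\|_{s_0}^{\eta,\cO}$ for real $s\ge s_0$ and $0<\eta\le\g$.
\end{itemize}
\end{lemma}

\paragraph{Operators with off-diagonal decay.}
For an operator $P$ that is T\"oplitz in time we define coefficients $P(p,k)$, and a norm for each $s\ge0$, by
\begin{equation}\label{decay}
Pe^{\ii kx}=\sum_pP(p,k)\,e^{\ii p\cdot\theta}e^{\ii kx},\qquad
\nn P_s:=\sum_p\lr p^s\sup_{k\in\Z}\,\lr k\,|P(p,k)|^{\g^{3/2}}.
\end{equation}
When $P$ is restricted to functions of zero average, we keep only the indices with $k\neq0$ and $k+h\ne0$. The operator $[P]$ retains the coefficients with $p=0$, and $\Pi_NP$ has coefficients $\chi(p/N)P(p,k)$. Clearly $\nn{(I-\Pi_N)P}_s\lesssim_cN^{-c}\nn P_{s+c}$. The operator $P$ is $\Omega_G$-Hamiltonian when it is real and $\partial_x^{-1}P$ is symmetric, that is, when
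\begin{equation}\label{ham}
\overline{P(p,k)}=P(-p,-k),\qquad k\,P(p,k)=-(k+h)\,\overline{P(-p,k+h)}.
\end{equation}
In that case $P(0,k)$ is purely imaginary and odd in $k$.

\begin{lemma}\label{alg}
\begin{itemize}
\item[(a)] $\nn{P_1\cdots P_n}_s\le n^s\sum_i\nn{P_i}_s\prod_{j\ne i}\nn{P_j}_0$. Hence $\nn{e^P-I}_s\lesssim_s\nn P_s$ if $\nn P_0\le1$.
\item[(b)] $\nn{f\circ P}_s+\nn{P\circ f}_s\lesssim_s|f|_{s+\nu+4}\nn P_0+|f|_{\nu+4}\nn P_s$ for a function $f$ and integer $s$.
\item[(c)] $\|Pu\|_s^{\g^{3/2},\cO}\lesssim_s\nn P_0\|u\|_s^{\g^{3/2},\cO}+\nn P_s\|u\|_{s_0}^{\g^{3/2},\cO}$ for $s\ge s_0$. For every real $s$, the norm of $P(\f)$ on $H^s(\T)$ is $\lesssim_s\nn P_{|s|}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $(P_1P_2)(p,k)=\sum_{p'=(\ell',h')}P_1(p-p',k+h')P_2(p',k)$. Assign the weight $\lr k$ to the rightmost factor and use $\lr{p_1+\dots+p_n}^s\le n^s\sum_i\lr{p_i}^s$. This proves (a). Multiplication by $f$ has coefficients $\hat f(p)$, so (b) follows in the same way from $\lr k\le2\lr{k+h'}\lr{h'}$ and \eqref{Cs}. Part (c) is Young's inequality $\ell^1*\ell^2\subset\ell^2$ with the same bounds on the weights.
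\end{proof}

\paragraph{Small divisors.}
For $0<\eta\le1$ and $N\ge1$, we replace $1/(\ii f)$ by
\[
\rho_{\eta,N}(f):=\frac{-\ii f}{\max\{f^2,\eta^2N^{-2\tau}\}},\qquad f\in\R .
\]
The two agree when $|f|\ge\eta N^{-\tau}$. Moreover $\rho_{\eta,N}(0)=0$ and $\rho_{\eta,N}(-f)=\overline{\rho_{\eta,N}(f)}$. The function $\rho_{\eta,N}$ is bounded by $\eta^{-1}N^\tau$ and has Lipschitz constant $\eta^{-2}N^{2\tau}$. Thus, for a real function $f$ on $\cO_0$,
\begin{equation}\label{rho}
\Lip f\lesssim N\quad\Longrightarrow\quad|\rho_{\eta,N}(f)|^\eta\lesssim\eta^{-1}N^{2\tau+1}.
\end{equation}

\paragraph{The iteration lemma.}
Set
\[
\kappa:=\lceil2\tau\rceil+\nu+4,\qquad\ta:=2\kappa+2,\qquad\tb:=3\kappa+4,\qquad N_n:=2^{(3/2)^n}.
\]

\begin{lemma}\label{iter}
Given $\delta_1\in(0,1]$ and constants $C_s\ge1$, there is $\delta_0>0$ with the following property. Consider a recursive construction that produces numbers $e_n(s)\ge0$, non-decreasing in the integer $s\ge2$. Suppose that the step from $n$ to $n+1$ is performed as long as
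\begin{equation}\label{go}
\sum_{i\le n}N_i^\kappa e_i(2)\le\delta_1,
\end{equation}
and that it gives
\begin{equation}\label{rec}
e_{n+1}(s)\le C_s\big(N_n^{-c}e_n(s+c)+N_n^\kappa e_n(2)e_n(s)\big)\qquad\text{for }c=0\text{ and }c=\tb .
\end{equation}
If $e_0(2+\tb)\le\delta_0$, then \eqref{go} holds for all $n$, and
\begin{equation}\label{conv}
e_n(s)\lesssim_sN_n^{-\ta}e_0(s+\tb),\qquad\sum_{i\ge n}e_i(2)\le N_n^{-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
While the construction runs, \eqref{go} and \eqref{rec} with $c=0$ give $e_n(s)\le(2C_s)^ne_0(s)$. Put
\[
y_n(s):=N_n^{\ta}e_n(s),\qquad B_s:=2^{\ta}+\sup_nC_s(2C_{s+\tb})^nN_n^{-1}<\infty .
\]
Then $y_0(s)\le B_se_0(s+\tb)$. Since $\frac32\ta-\tb=\kappa-\frac12\ta=-1$, \eqref{rec} with $c=\tb$ gives
\begin{equation}\label{y}
y_{n+1}(s)\le B_se_0(s+\tb)+C_sN_n^{-1}y_n(2)\,y_n(s).
\end{equation}
If $2B_2C_2\delta_0\le1$, induction yields $y_n(2)\le2B_2\delta_0\le1$. The sum in \eqref{go} is then at most $2B_2\delta_0\sum_iN_i^{-1}$, which is below $\delta_1$ for small $\delta_0$. So the construction never stops, and \eqref{go} implies the second bound in \eqref{conv}. For any $s$, we have $C_sN_n^{-1}\le\frac12$ after a number of steps that depends only on $C_s$. Hence \eqref{y} gives the first bound.
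\end{proof}

\section{Regularization procedure}

\subsection{Symplectic changes of variables}\label{symp}

The multiplier $M$ is real and symmetric, it is an isomorphism of every Sobolev space, and $MJ^{-1}M=\partial_x^{-1}$. Therefore
\begin{equation}\label{darboux}
\Omega(Mu,Mv)=\Omega_G(u,v).
\end{equation}
The chain rule gives $\cA_\beta\partial_x=\partial_xT_\beta$ and $\cA_\beta^{-1}=\cA_{\tilde\beta}$. So $\cA_\beta$ preserves zero average, and it is $\Omega_G$-symplectic:
\[
\Omega_G(\cA_\beta u_x,\cA_\beta v_x)=\int_\T(T_\beta u)\,\partial_x(T_\beta v)\,dx=\int_\T u\,v_x\,dx=\Omega_G(u_x,v_x).
\]

\subsection{Conjugation of operators of order $-1$}

In this subsection functions need not have zero average. We write $Q^\beta:=\cA_\beta Q\cA_\beta^{-1}$.

\begin{prop}\label{kernel}
Let $|\beta|_4\le\frac12$ and let $Q=\Op(w)$ have order $-1$. For integers $s\ge0$,
\begin{equation}\label{k1}
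\nn{Q^\beta}_s\lesssim_s\{w\}_{s+\nu+3}+\{w\}_2\,|\beta|_{s+\nu+5}.
\end{equation}
If $w$ depends only on $\xi$, then also
\begin{equation}\label{k2}
\nn{Q^\beta-Q}_s\lesssim_{s,w}|\beta|_{s+\nu+5},\qquad\nn{[Q^\beta-Q]}_0\lesssim_w|\beta|_4^2 .
\end{equation}
\end{prop}

\begin{proof}
We work with operators of the form
\begin{equation}\label{form}
Ru(\theta)=\sum_{n\ge0}\int_\R K_n(\theta,2^nz)\,u(\f,x+z)\,dz,\qquad
\mathsf N_s(K):=\sup_{n,\,t}\max_{i\le2}\lr t^2|\partial_t^iK_n(\cdot,t)|_s<\infty .
\end{equation}
The $n$-th term is $O(2^{-n}\sup|u|)$, so the series converges uniformly.

\smallskip\noindent\textbf{From kernels to decay.}
The numbers $R(p,k)$ are the Fourier coefficients of
\[
R_k(\theta):=e^{-\ii kx}Re^{\ii kx}=\sum_{n\ge0}2^{-n}\int_\R K_n(\theta,t)\,e^{\ii kt/2^n}dt .
\]
Integrating by parts twice in the terms with $2^n\le|k|$, we get
\begin{equation}\label{Rk}
|R_k|_s\lesssim\Big(\sum_{2^n\le|k|}2^nk^{-2}+\sum_{2^n>|k|}2^{-n}\Big)\mathsf N_s(K)\lesssim\lr k^{-1}\mathsf N_s(K).
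\end{equation}
By \eqref{Cs} it follows that
\begin{equation}\label{KtoR}
\nn R_s\lesssim_s\mathsf N_{s+\nu+3}(K).
\end{equation}

\smallskip\noindent\textbf{From symbols to kernels.}
Take a dyadic partition $1=\sum_{n\ge0}\phi_n(\xi/2^n)$, with $\phi_0\in C_c^\infty(\R)$ and $\phi_1=\phi_2=\dots\in C_c^\infty(\R\setminus\{0\})$. By Fourier inversion, $Q$ has the form \eqref{form} with
\[
K_n(\theta,t):=\frac1{2\pi}\int_\R2^nw(\theta,2^n\xi)\,\phi_n(\xi)\,e^{-\ii t\xi}d\xi .
\]
Since $w$ has order $-1$, the $\xi$-derivatives of $2^nw(\theta,2^n\xi)\phi_n(\xi)$ are bounded uniformly in $n$. Hence $s+4$ integrations by parts give
\begin{equation}\label{schw}
|\partial_t^iK_n(\cdot,t)|_s\lesssim_{s,i}\lr t^{-s-4}\{w\}_s\qquad\text{for all }i\ge0 .
\end{equation}

\smallskip\noindent\textbf{The change of variables.}
Write $(Q\cA_\beta^{-1}u)(\f,x+\beta)$ by \eqref{form}, with integration variable $z'$, and substitute $z'=z+\beta(\f,x+z)-\beta(\f,x)$. By the definition of $\cA_\beta$,
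\[
(\cA_\beta^{-1}u)(\f,x+\beta(\f,x)+z')\,dz'=u(\f,x+z)\,dz .
\]
So $Q^\beta$ again has the form \eqref{form}, with kernels
\begin{equation}\label{newK}
K_n^\beta(\theta,t)=(1+\beta_x)\,K_n(\f,x+\beta,t+\zeta),\qquad\zeta:=2^n\big(\beta(\f,x+2^{-n}t)-\beta(\f,x)\big).
\end{equation}
We have $\zeta=tv$ with $v:=\int_0^1\beta_x(\f,x+2^{-n}ty)\,dy$. Uniformly in $n$ and $t$,
\[
|v|_s+|\partial_t\zeta|_s+|\partial_t^2\zeta|_s\lesssim|\beta|_{s+2},\qquad|v|_2\le\tfrac12 .
\]
For $y\in[0,1]$ let $K_{i,y}:=(\partial_t^iK_n)(\f,x+\beta,t+y\zeta)$. Fix $t$, and consider $F(\theta,v'):=(\partial_t^iK_n)(\theta,t+tv')$ for $|v'|\le\frac12$. Each derivative in $v'$ costs one factor $t$, so \eqref{schw} gives $|F|_s\lesssim_{s,i}\lr t^{-4}\{w\}_s$. By Lemma \ref{calc}(b),
\begin{equation}\label{Kiy}
|K_{i,y}|_s\lesssim_{s,i}\lr t^{-4}\big(\{w\}_s+\{w\}_2|\beta|_{s+2}\big).
\end{equation}
Since $\partial_tK_{i,y}=(1+y\partial_t\zeta)K_{i+1,y}$, Lemma \ref{calc}(a) gives the same bound for $\partial_tK_{i,y}$ and $\partial_t^2K_{i,y}$. As $K_n^\beta=(1+\beta_x)K_{0,1}$, we obtain $\mathsf N_s(K^\beta)\lesssim_s\{w\}_s+\{w\}_2|\beta|_{s+2}$. Now \eqref{KtoR} proves \eqref{k1}.

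If $w=w(\xi)$, then $K_n=K_n(t)$, and Taylor's formula gives
\begin{align*}
K_n^\beta-K_n&=\beta_xK_{0,1}+\zeta\int_0^1K_{1,y}\,dy\\
&=\big(\beta_xK_n+\zeta\,\partial_tK_n\big)+\beta_x\zeta\int_0^1K_{1,y}\,dy+\zeta^2\int_0^1(1-y)K_{2,y}\,dy .
\end{align*}
The factor $\lr t^{-4}$ in \eqref{Kiy} absorbs the growth of $\zeta$ and $\zeta^2$. So the first line gives $\mathsf N_s(K^\beta-K)\lesssim_{s,w}|\beta|_{s+2}$, and the first bound in \eqref{k2} follows. In the second line, the bracket has zero average in $x$ and does not contribute to $[Q^\beta-Q]$. The other terms have $\mathsf N_2\lesssim_w|\beta|_4^2$, and \eqref{Rk} gives the second bound.
\end{proof}

\subsection{Straightening of the transport term}

The next statement is the tame version \cite{FGMP} of a theorem of Moser \cite{Moser}. We prove it by the usual Newton step and Lemma \ref{iter}.

\begin{prop}\label{straight}
There are real $m$ and $\tilde\beta$, defined on $\cO_0$, with $|m-1|^\g\lesssim\e$ and $|\tilde\beta|_s\lesssim_s\g^{-1}\e_{s+\sigma}$, such that for $\omega\in\Omega_1$
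\begin{equation}\label{transp}
\big(\Dw-(1+a)\partial_x\big)T_{\tilde\beta}=T_{\tilde\beta}\,(\Dw-m\partial_x).
\end{equation}
\end{prop}

\begin{proof}
Start from $m_0=1$, $a_0=a$, $\tilde\beta_0=0$. For all $\omega\in\cO_0$, with $N=N_n$, define the real functions
\[
g_n:=\sum_p\rho_{\g,N}(\omega\cdot\ell-m_nh)\,\chi(p/N)\,\hat a_n(p)\,e^{\ii p\cdot\theta},\qquad f_n:=(I-\Pi_N)a_n+a_n\partial_xg_n,
\]
and set
\[
m_{n+1}:=m_n+\hat a_n(0),\qquad a_{n+1}:=T_{g_n}^{-1}f_n,\qquad\tilde\beta_{n+1}:=\tilde\beta_n+T_{\tilde\beta_n}g_n .
\]

\noindent\textbf{Convergence.}
Let $e_n(s):=\g^{-1}|a_n|_s$ and assume \eqref{go} with $\delta_1$ small. Then $\Lip m_n\le1$, so \eqref{rho} and \eqref{Cs} give
\[
|g_n|_{s+1}\lesssim_sN^{2\tau+1}e_n(s)\sum_{\lr p\le N}\lr p^2\lesssim N^\kappa e_n(s).
\]
In particular $|g_n|_3\lesssim\delta_1$, so $T_{g_n}$ is invertible. Lemma \ref{calc}(a)--(c) gives
\[
|f_n|_s\lesssim_{s,c}N^{-c}|a_n|_{s+c}+N^\kappa e_n(2)|a_n|_s,\qquad|f_n|_2\lesssim|a_n|_2,\qquad|a_{n+1}|_s\lesssim_s|f_n|_s+|f_n|_2|g_n|_s .
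\]
These bounds imply \eqref{rec}. By \eqref{data}, $e_0(2+\tb)\lesssim\e\g^{-1}$ is small, so Lemma \ref{iter} applies. Hence $a_n\to0$, $m_n\to m$ with $|m-1|^\g\lesssim\e$, and $\sum_n|g_n|_s\lesssim_s\g^{-1}\e_{s+\sigma}$. As long as $|\tilde\beta_n|_2\le\frac12$, we have
\[
|\tilde\beta_{n+1}-\tilde\beta_n|_s\lesssim_s|g_n|_s+|g_n|_2|\tilde\beta_n|_s .
\]
The case $s=2$ shows that $|\tilde\beta_n|_2\lesssim\e\g^{-1}$ for all $n$. The discrete Gronwall inequality then shows that $\tilde\beta_n$ converges in every norm to some $\tilde\beta$ with the stated bound.

\smallskip\noindent\textbf{Conjugation.}
Let $\omega\in\Omega_1$, $p\ne0$ and $\lr p\le N$. Then $|\omega\cdot\ell-mh|\ge2\g N^{-\tau}$; for $h=0$ this holds because $\omega\in\cO_0$. By \eqref{conv}, $|(m-m_n)h|\le\g N^{1-\kappa}\le\g N^{-\tau}$. So the cut-off in $\rho_{\g,N}$ has no effect, and
\[
(\Dw-m_n\partial_x)g_n=\Pi_Na_n-\hat a_n(0).
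\]
For $X_n:=\Dw-(m_n+a_n)\partial_x$ this says $X_n(x+g_n)=-m_{n+1}-f_n$. By the chain rule, $X_nT_{g_n}=T_{g_n}X_{n+1}$. Since $T_{\tilde\beta_{n+1}}=T_{\tilde\beta_n}T_{g_n}$, we get $X_0T_{\tilde\beta_n}=T_{\tilde\beta_n}X_n$. Letting $n\to\infty$ proves \eqref{transp}.
\end{proof}

\subsection{Proof of Theorem \ref{reg}}

Put $E:=J-\partial_x$, $B:=M-I$ and $B':=M^{-1}-I$. Then $E$, $B$, $B'$ and $\partial_xB$ are fixed Fourier multipliers of order at most $-1$. From $J=M^2\partial_x$ and $MaM=a+BaM+aB$ we get
\begin{equation}\label{MLM}
M^{-1}\cL_\omega M=\Dw-\partial_x\circ(1+a)-E-R,
\end{equation}
where, all products being compositions,
\[
R:=(\partial_xB)\,a\,(I+B)+a\,(\partial_xB)+a_xB-(I+B')\,\cQ\,(I+B).
\]
By \eqref{darboux}, the operator $E+R=M^{-1}(J\circ(1+a)-\cQ)M-\partial_x\circ(1+a)$ is $\Omega_G$-Hamiltonian.

Take $m,\tilde\beta$ from Proposition \ref{straight}, and let $x+\beta$ be the inverse of $x+\tilde\beta$. By Lemma \ref{calc}(c), $\beta$ satisfies \eqref{regest}. Apply $\partial_x$ to \eqref{transp} and use $\partial_xT_{\tilde\beta}=\cA_\beta^{-1}\partial_x$. On functions of zero average this gives
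\[
\cA_\beta\big(\Dw-\partial_x\circ(1+a)\big)\cA_\beta^{-1}=\Dw-m\partial_x,\qquad\omega\in\Omega_1 .
\]
Together with \eqref{MLM}, this is \eqref{Lplus} with
\[
P:=(E+R)^\beta-mE=(E^\beta-E)+(1-m)E+R^\beta .
\]
This formula defines $P$ on all of $\cO_0$, and $P$ is $\Omega_G$-Hamiltonian by Section \ref{symp}.

To estimate $R^\beta$, conjugate each factor of $R$ separately. The functions $a,a_x$ become $T_\beta a,T_\beta a_x$, which are bounded by Lemma \ref{calc}(b). The operators $B,B',\partial_xB,\cQ$ are covered by \eqref{k1}. Every term of $R$ contains an operator of order at most $-1$ and one of the small factors $a,a_x,\cQ$. So Lemma \ref{alg}(a),(b) and \eqref{data} give
\[
\nn{R^\beta}_s\lesssim_s\e_{s+\sigma}+\e|\beta|_{s+\sigma}.
\]
Next, $\nn{(1-m)E}_s\lesssim|m-1|^\g\lesssim|a|_{2+\tb}\lesssim\e_\sigma$ by \eqref{conv}. Finally, \eqref{k2} gives $\nn{E^\beta-E}_s\lesssim_s\g^{-1}\e_{s+\sigma}$ and $\nn{[E^\beta-E]}_0\lesssim\e^2\g^{-2}\le\e$. This proves \eqref{regest}.\qed

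\section{Diagonalization}

We prove Theorem \ref{diag}. All operators now act on functions of zero average, and ``Hamiltonian'' refers to $\Omega_G$.

\paragraph{The KAM step.}
Start from $P_0=P$ and $d_k^{(0)}=m\lambda_k$. Suppose that $P_n$ is Hamiltonian and that $d_k^{(n)}$ is real and odd in $k$. For all $\omega\in\cO_0$, with $N=N_n$, define
\begin{gather*}
S_n:=\Pi_NP_n-[P_n],\qquad G_n(p,k):=\rho_{\g^{3/2},N}\big(\omega\cdot\ell+d_k^{(n)}-d_{k+h}^{(n)}\big)\,S_n(p,k),\\
W_n:=\big(e^{-G_n}P_ne^{G_n}-P_n\big)-\int_0^1\big(e^{-tG_n}S_ne^{tG_n}-S_n\big)\,dt,
\end{gather*}
and set
\[
\ii d_k^{(n+1)}:=\ii d_k^{(n)}+P_n(0,k),\qquad P_{n+1}:=(I-\Pi_N)P_n+W_n .
\]
The divisor changes sign under both $(p,k)\mapsto(-p,-k)$ and $(p,k)\mapsto(-p,k+h)$. So $S_n$ and $G_n$ satisfy \eqref{ham}. Hence $e^{tG_n}$ is symplectic, $P_{n+1}$ is Hamiltonian, and $d_k^{(n+1)}$ is real and odd in $k$.

\paragraph{Convergence.}
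Let $e_n(s):=\g^{-3/2}\nn{P_n}_s$ and assume \eqref{go} with $\delta_1$ small. Then $\Lip(d_k^{(n)}-m\lambda_k)\le1$. Since $\Lip m\le1$ and $|\lambda_{k+h}-\lambda_k|\le4|h|$, the divisors with $\lr p\le N$ have Lipschitz constant $\lesssim N$. By \eqref{rho},
\[
\nn{G_n}_s\lesssim N^\kappa e_n(s),
\]
and in particular $\nn{G_n}_0\le1$. By Lemma \ref{alg}(a),
\begin{equation}\label{W}
\nn{W_n}_s\lesssim_s\nn{G_n}_s\nn{P_n}_0+\nn{G_n}_0\nn{P_n}_s\lesssim\g^{3/2}N^\kappa e_n(2)e_n(s).
\end{equation}
This gives \eqref{rec}. By \eqref{regest}, $e_0(2+\tb)\lesssim\e\g^{-5/2}$ is small, so Lemma \ref{iter} applies. Thus $P_n\to0$ in every norm, and $\sum_n\nn{G_n}_s\lesssim_s\g^{-5/2}\e_{s+\sigma}$.

Define $\ii r_k:=\sum_nP_n(0,k)$, so that $d_k^{(n)}\to d_k=m\lambda_k+r_k$ uniformly in $k$. Since $[P_{n+1}]=[W_n]$, estimates \eqref{regest}, \eqref{W} and \eqref{conv} give
\[
\lr k|r_k|^{\g^{3/2}}\le\nn{[P]}_0+\sum_n\nn{W_n}_2\lesssim\e+\g^{3/2}(\e\g^{-5/2})^2 ,
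\]
which is \eqref{eig}.

Let $V_n:=e^{G_0}\cdots e^{G_{n-1}}$. By Lemma \ref{alg}(a), $\nn{V_n-I}_0$ stays bounded and
\[
\nn{V_{n+1}-V_n}_s\lesssim_s\nn{G_n}_s+\nn{G_n}_0\nn{V_n-I}_s .
\]
The same holds for $V_n^{-1}$. By the discrete Gronwall inequality, $V_n^{\pm1}$ converge to symplectic operators $V^{\pm1}$ with $\nn{V^{\pm1}-I}_s\lesssim_s\g^{-5/2}\e_{s+\sigma}$.

\paragraph{Conjugation.}
Let $\omega\in\Omega_2$. By \eqref{conv}, $|d_k-d_k^{(n)}|\le\g^{3/2}N^{-\kappa}\le\frac12\g^{3/2}N^{-\tau}$. So every divisor with $p\ne0$ and $\lr p\le N$ has modulus at least $\g^{3/2}N^{-\tau}$, and the cut-off has no effect. For $\mathcal N_n:=\Dw-\operatorname{diag}(\ii d_k^{(n)})$ this means $\mathcal N_nG_n-G_n\mathcal N_n=S_n$. Differentiating $e^{-tG_n}\mathcal N_ne^{tG_n}$ in $t$, we obtain, on smooth functions,
\[
e^{-G_n}(\mathcal N_n-P_n)e^{G_n}=\mathcal N_n+\int_0^1e^{-tG_n}S_ne^{tG_n}dt-e^{-G_n}P_ne^{G_n}=\mathcal N_{n+1}-P_{n+1}.
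\]
Hence $(\mathcal N_0-P)V_n=V_n(\mathcal N_n-P_n)$. Letting $n\to\infty$ completes the proof.\qed

\section{Measure estimates and conclusions}

\begin{proof}[\bf Proof of Theorem \ref{meas}]
We may assume $\g\le\frac14$, since $|\cO_0|\le L^\nu$. The derivative of $\xi+3\xi/(1+\xi^2)$ lies in $[\frac58,4]$. So \eqref{eig} gives $m\ge\frac12$ and $|d_j-d_k|\ge\frac12|j-k|$. Therefore all the conditions with $\ell=0$ hold. Those with $j=k$ hold by the definition of $\cO_0$.

Fix $\ell\ne0$ and $h\ne0$. Let $\mathcal B_{\ell h}$ be the set of $\omega\in\cO_0$ such that
\[
|\omega\cdot\ell+mh|<2\g|\ell|^{-\tau}\qquad\text{or}\qquad|\omega\cdot\ell+d_j-d_k|<2\g^{3/2}|\ell|^{-\tau}\ \text{ for some }j-k=h .
\]
These sets cover $\cO_0\setminus\cO_\infty$, and they are empty unless $|h|\lesssim|\ell|$. In that case $mh$ and $d_j-d_k$ have Lipschitz constant $\lesssim\e\g^{-5/2}|\ell|$. So, along any line parallel to $\ell$, each of the two divisors has difference quotients $\gtrsim|\ell|$. By Fubini's theorem, it has modulus at most $\eta$ on a set of measure $\lesssim L^{\nu-1}\eta/|\ell|$.

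Let $K:=\g^{-1/2}|\ell|^{\nu+1}$. If $|j|,|k|\ge K$, then \eqref{eig} gives
\[
|d_j-d_k-mh|\le\frac{3m|h|\,|1-jk|}{(1+j^2)(1+k^2)}+|r_j|+|r_k|\lesssim\frac{|\ell|}{K^2}+\frac{\e\g^{-1}}K\lesssim\g|\ell|^{-\nu-1}.
\]
So all these pairs, and the first inequality as well, are covered by a single set $\{|\omega\cdot\ell+mh|\le C\g|\ell|^{-\nu-1}\}$. At most $4K$ pairs with $j-k=h$ remain. Hence
\[
|\mathcal B_{\ell h}|\lesssim\frac{L^{\nu-1}}{|\ell|}\Big(\g|\ell|^{-\nu-1}+K\g^{3/2}|\ell|^{-\tau}\Big)\lesssim\g L^{\nu-1}|\ell|^{-\nu-2},
\]
because $\tau\ge2\nu+2$. Summing over $|h|\lesssim|\ell|$ and $\ell\ne0$ gives the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{red}]
Set
\[
\Phi:=M\,V^{-1}\cA_\beta\,M^{-1},\qquad\text{so that}\quad\Phi^{-1}=M\,\cA_{\tilde\beta}\,V\,M^{-1}.
\]
Since $V^{-1}\cA_\beta$ preserves $\Omega_G$, \eqref{darboux} shows that $\Phi$ preserves $\Omega$. Theorems \ref{reg} and \ref{diag} give \eqref{eig}. They also give \eqref{conj}, because $M$ commutes with $\Dw-\mathcal D$. By Lemmata \ref{calc}(d) and \ref{alg}(c), each factor of $\Phi^{\pm1}$ satisfies \eqref{tame}. So does the product, as $\g^{-5/2}\e_{s_0+\sigma}\le1$. The measure bound is Theorem \ref{meas}. Finally, each factor is T\"oplitz in time and is bounded on $H^s(\T)$ uniformly in $\f$, which proves $(iii)$.
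\end{proof}

\appendix

\section{Technical lemmata}\label{appA}

\begin{proof}[Proof of Lemma \ref{calc}]
Fix $\omega$ and an integer $s\ge1$, and let $\Gamma(\theta):=(\f,x+\beta,v)$. The following inequalities are classical. See \cite[Appendix A]{Hor} for the $C^s$ norms and the appendix of \cite{BBM} for the Sobolev norms.
\begin{gather*}
\|fg\|_{C^s}\lesssim_s\|f\|_{C^s}\|g\|_{C^0}+\|f\|_{C^0}\|g\|_{C^s},\qquad\|(I-\Pi_N)f\|_{C^s}\lesssim_{s,c}N^{-c}\|f\|_{C^{s+c}},\\
\|F\circ\Gamma\|_{C^s}\lesssim_s\|F\|_{C^s}+\|F\|_{C^1}(\|\beta\|_{C^s}+\|v\|_{C^s}),\qquad\|\tilde\beta\|_{C^s}\lesssim_s\|\beta\|_{C^s},\\
\|fu\|_s\lesssim_s\|f\|_{C^0}\|u\|_s+\|f\|_{C^s}\|u\|_0,\qquad\|T_\beta u\|_s\lesssim_s\|u\|_s+\|\beta\|_{C^s}\|u\|_1 .
\end{gather*}
The right-hand sides of the last line are equivalent to weighted $\ell^2$ norms of $\hat u$. Interpolating between $[s]$ and $[s]+1$ extends that line to real $s\ge1$, with $C^{[s]+1}$, $\|u\|_1$, $\|u\|_2$ in place of $C^s$, $\|u\|_0$, $\|u\|_1$.

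For the Lipschitz parts, let $\Delta$ denote the value at $\omega$ minus the value at $\omega'$. Let $\beta_y$ and $\Gamma_y$, $y\in[0,1]$, interpolate linearly between the two values. Then
\[
\Delta(F\circ\Gamma)=(\Delta F)\circ\Gamma(\omega)+\int_0^1\big(DF(\omega')\circ\Gamma_y\big)\Delta\Gamma\,dy,\qquad
\Delta\tilde\beta=-\int_0^1T_{\beta_y}^{-1}\Big(\frac{\Delta\beta}{1+\partial_x\beta_y}\Big)dy .
\]
The first formula also covers $T_\beta u$. Apply the inequalities above, with index $s-1$, to these formulas and to $\Delta(fg)=(\Delta f)g(\omega)+f(\omega')\Delta g$. This gives (a)--(d); for (d) we use $s_0\ge3$.
\end{proof}

\section{The size of the corrections $r_j$}\label{appB}

This appendix is not used above. We show that $\sup_j\lr j|r_j|\le C\e$ cannot hold in the whole range $\e\ll\g^{5/2}$ with $C$ independent of $\g$. The argument uses only $(i)$, $(ii)$ of Theorem \ref{red} and Proposition \ref{straight}, so it applies equally to the construction in \cite{FGP}.

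Suppose that the bound holds. For large $n$, take
\[
\nu=1,\quad L=\tfrac34,\quad\cQ=0,\quad a=2\e\cos(\f+x),\quad\g=n^{-11/5},\quad\e=n^{-28/5},
\]
so that $\e\g^{-5/2}\to0$. By the measure estimate, $\cO_\infty$ contains some $\omega=1-\delta$ with $n^{-2}\le\delta\le2n^{-2}$. Identity \eqref{transp} says that $m=(1+a)(1+\tilde\beta_x)-\Dw\tilde\beta$. Averaging gives $m-1=O(\e^2/\g)$.

The functions $\sqrt{\lambda_j}\,e^{\ii j(\f+x)}$, $j\ge1$, span an invariant subspace. On it, $\ii\cL_\omega$ is a symmetric tridiagonal matrix $Y+Z$. The diagonal part $Y$ has entries $v_j=\delta j+3j/(1+j^2)$, and $Z$ has off-diagonal entries $\e\sqrt{\lambda_j\lambda_{j+1}}$. These are $O(\e/\delta)=o(1)$ relative to $v_j$. So the spectrum is discrete, and its lowest point $z$ satisfies $z\asymp v_*:=\min_jv_j\asymp1/n$.

The minimum $v_*$ is attained at some $j_*\asymp n$, and
\[
0\le v_{j_*+1}-v_{j_*}\le v_{j_*+1}-2v_{j_*}+v_{j_*-1}\lesssim n^{-3}.
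\]
The sites $j_*$ and $j_*+1$ are coupled by an entry $\asymp\e n\le n^{-3}$. The variational principle on these two sites gives
\begin{equation}\label{low}
z\le v_*-c\,\e^2n^5\qquad\text{for some }c>0 .
\end{equation}

The corresponding eigenfunction satisfies $u=z(I+Y^{-1}Z)^{-1}Y^{-1}u$. Hence $u\in H^{s_0+1}$ and $\|u\|_{s_0+1}\lesssim(z/\delta)\|u\|_{s_0}\lesssim n\|u\|_{s_0}$. By \eqref{tame}, $\Phi u$ satisfies the same inequality, so it has a non-zero Fourier coefficient at some $(\ell,j)=O(n)$. By \eqref{conj},
\[
z=d_j-\omega\ell=j-\ell+\frac{3j}{1+j^2}+\delta\ell+O\Big(\frac{\e^2n}\g+\frac\e{|j|}\Big).
\]
Thus $3j/(1+j^2)$, which is never an integer, lies within $O(1/n)$ of $\ell-j$. This forces $|j|\asymp n$ and $\ell=j$, and then $z\gtrsim1/n$ forces $j>0$. Therefore
\[
z\ge v_*-O(\e^2n/\g+\e/n)=v_*-o(\e^2n^5),
\]
which contradicts \eqref{low}.

\end{document}
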